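\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\gds}{{g_{\it d}sin}}
\DeclareMathOperator{\pds}{{p_{\it d}sin}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[A Short Proof of the Simplex Inequalities for High-Dimensional Sines]
{A Short Proof of the Simplex-Type Inequalities\\ for High-Dimensional Sine Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lerman and Whitehouse that the
$d$-dimensional polar sine and the $d$-th root of the $d$-dimensional
hypersine are $d$-semimetrics in a real pre-Hilbert space. Both assertions
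follow from one elementary estimate for the distance from a vector to a
face of a parallelotope. For the hypersine we obtain more: two suitably
chosen terms of the simplex inequality always suffice. Finally, we deduce
from the same estimate their concentration inequality for the polar sine.
\end{abstract}
\maketitle

\section{Introduction}

We simplify the proofs of the simplex-type inequalities that Lerman and
Whitehouse~\cite{LW} found for high-dimensional sine functions. The argument
is self-contained and rests on the Pythagorean theorem, the triangle
inequality, and the formula ``volume equals base times height''.

The functions in question are classical; see Eriksson~\cite{eriksson} for
their history. Both are normalized volumes of the parallelotope spanned by
vectors $v_1,\ldots,v_{d+1}$ of a real pre-Hilbert space $H$. The polar sine
$|\pds_0|$ divides this volume by the lengths of the $d+1$ vectors. The
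function $|\gds_0|$, which is the $d$-th root of the hypersine, divides it by
the $d$-th roots of the volumes of the $d+1$ facets at the origin. For $d=1$
each of them is the sine of the angle between two lines, and this sine obeys
the triangle inequality.

The corresponding notion for larger $d$ is due to Deza and
Rosenberg~\cite{DR}. A symmetric function $f:E^{d+1}\to[0,\infty)$ is called
a {\em $d$-semimetric} on the set $E$ if
\begin{equation}\label{eq:simplex}
f(v_1,\ldots,v_{d+1})\leq\sum_{i=1}^{d+1}
f(v_1,\ldots,v_{i-1},u,v_{i+1},\ldots,v_{d+1})
\quad\text{for all } v_1,\ldots,v_{d+1},u\in E.
\end{equation}
Our goal is the main result of~\cite{LW}.

\begin{theorem}[{\cite[Theorem~1.1]{LW}}]\label{thm:main}
Let $d\geq1$ and let $H$ be a real pre-Hilbert space of dimension at least
$d+1$. Then both $|\pds_0|$ and $|\gds_0|$ are $d$-semimetrics on
$H\setminus\{0\}$.
\end{theorem}

The original proof first develops determinant identities with free
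parameters. It then treats each function by three lemmata: one for
$\dim(H)=d+1$, one comparing $u$ with its projection onto the span of the
$v_i$, and one for $u$ orthogonal to that span. The last two rely on product
formulas in terms of dihedral and elevation angles.

For the polar sine there are shorter routes. Beyn~\cite[Proposition~4.1]{beyn}
gave a direct proof, based on exterior products and an orthogonal
decomposition of $u$. One can also apply to the Gram matrix of
$u,v_1,\ldots,v_{d+1}$ an inequality of Fiedler~\cite{fiedler} on the
diagonals of a positive definite matrix and its inverse. For $|\gds_0|$,
which is the harder half of the theorem, we know of no proof other than the
original one.

We borrow two ideas. From~\cite[Subsection~4.1]{LW} we take the rescaling
that gives all facets the same volume. Our only lemma is Beyn's estimate,
carried out modulo the span of some of the $v_i$ and without exterior
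algebra. The new point is that this one estimate proves the whole theorem.
Modulo the zero subspace it is the inequality for $|\pds_0|$. Modulo the span
of $d-1$ of the $v_i$ it bounds each facet that contains $u$, and multiplying
these bounds gives the inequality for $|\gds_0|$. Thus we need no functional
identities, dihedral angles or projection lemmata, and no cases according to
the dimension of $H$ or the position of $u$. Moreover, for $|\gds_0|$ we can
discard all but two terms of the sum in equation~\eqref{eq:simplex}
(Theorem~\ref{thm:g}).

The lemma also shortens the proof of the concentration inequality
of~\cite{LW}, which was motivated by Menger-type curvatures~\cite{LW1}. For a
list $S=(v_1,\ldots,v_{d+1})$ and $u\in H$, let $S_i$ be the list obtained
by putting $u$ in place of $v_i$. For $w\in H$ let $|\pds_w(S)|$ denote
$|\pds_0(v_1-w,\ldots,v_{d+1}-w)|$, and for $C>0$ let
\[
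U_C(S,w)=\big\{u\in H:\ |\pds_w(S)|\leq
C\,\big(|\pds_w(S_i)|+|\pds_w(S_j)|\big)\text{ for all } i<j\big\}.
\]

\begin{theorem}[{\cite[Theorem~1.2]{LW}}]\label{thm:ahlfors}
Let $d\geq2$, $d-1<\gamma\leq d$ and $0<\epsilon<1$, and let $\mu$ be a
$\gamma$-dimensional Ahlfors regular measure on $H$ with constant $C_\mu$.
There is $C_0=C_0(C_\mu,\epsilon,\gamma,d)\geq1$ such that for all
$C\geq C_0$, $S\in H^{d+1}$, $w\in\supp(\mu)$ and
$0<r\leq\diam(\supp(\mu))$,
\[
\mu\big(U_C(S,w)\cap B(w,r)\big)\geq(1-\epsilon)\cdot\mu\big(B(w,r)\big).
\]
\end{theorem}

Section~\ref{sec:notation} fixes the notation and the rescaling, and
Section~\ref{sec:lemma} contains the lemma. We prove Theorem~\ref{thm:main}
in Section~\ref{sec:simplex} and Theorem~\ref{thm:ahlfors} in
Section~\ref{sec:ahlfors}. We close with two remarks in
Section~\ref{sec:final}.

\section{Notation, Definitions, and a Normalization}\label{sec:notation}

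We write $\Sp$ for the linear span and $B(x,r)$ for the closed ball of radius
$r$ about $x$. All the subspaces that occur are finite-dimensional, so that
orthogonal projections onto them exist even if $H$ is not complete.

\subsection{Contents and High-Dimensional Sines}
The {\em content} of a list of vectors is
$M(x_1,\ldots,x_k)=[\det(\langle x_i,x_j\rangle)]^{1/2}$, and the empty list
has content $1$. The content is symmetric, absolutely homogeneous in each
argument, and zero exactly on linearly dependent lists. It satisfies
\begin{equation}\label{eq:base}
M(x_1,\ldots,x_k,y)=M(x_1,\ldots,x_k)\cdot
\dist\big(y,\Sp\{x_1,\ldots,x_k\}\big),
\end{equation}
since subtracting from $y$ its projection onto the span preserves the
determinant and makes the matrix block diagonal.

For $S=(v_1,\ldots,v_{d+1})$, let $S\setminus v_j$ be the list with the
$j$-th entry deleted. We abbreviate $|\gds_0|$ to $g$ and $|\pds_0|$ to $p$.
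These functions vanish if $S$ is linearly dependent, and otherwise
\[
g(S)^d=\frac{M(S)^d}{\prod_{j=1}^{d+1}M(S\setminus v_j)}\,,\qquad
p(S)=\frac{M(S)}{\prod_{j=1}^{d+1}\|v_j\|}\,.
\]
Both are nonnegative and symmetric. Neither changes when one argument is
multiplied by a nonzero scalar; for $g$ this is because each vector appears in
$d$ factors of the denominator.

\subsection{The Normalization}\label{subsec:normal}
The inequalities that we prove for $g$ and $p$ are trivial when $S$ is
linearly dependent, so we fix a linearly independent $S$, together with a
vector $u\neq0$. For $I\subseteq\{1,\ldots,d+1\}$ we set
\[
L_I=\Sp\{v_k:\ k\notin I\},
\]
and we write $L_i$ and $L_{ij}$ for $L_{\{i\}}$ and $L_{\{i,j\}}$. Rescaling
the $v_k$ affects neither these subspaces nor the values of $g$ and $p$ at
$S$ and $S_i$. We may therefore assume that
\[
\dist(v_i,L_i)=1\quad\text{for all } i.
\]
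With the notation $m=M(S)$ and $h_i=\dist(u,L_i)$, equation~\eqref{eq:base}
gives
\begin{equation}\label{eq:contents}
M(S\setminus v_i)=m\quad\text{and}\quad M(S_i)=h_i\,m\quad\text{for all } i.
\end{equation}

\section{An Inequality for Distances to Faces}\label{sec:lemma}

\begin{lemma}\label{lemma:key}
In the setting of Subsection~\ref{subsec:normal}, every nonempty
$I\subseteq\{1,\ldots,d+1\}$ satisfies
\[
\dist(u,L_I)\leq\sum_{i\in I}h_i\cdot\dist(v_i,L_I).
\]
\end{lemma}

\begin{proof}
Write $u=z+\sum_k\lambda_kv_k$ with $z\perp\Sp(S)$. By the Pythagorean
theorem, $h_i^2=\lambda_i^2+\|z\|^2$. For $i\in I$ let
$x_i=\lambda_iv_i+z/|I|$. We have $\dist(v_i,L_I)\geq1$ because
$L_I\subseteq L_i$, and hence
\[
\dist(x_i,L_I)^2=\lambda_i^2\cdot\dist(v_i,L_I)^2+\frac{\|z\|^2}{|I|^2}
\leq h_i^2\cdot\dist(v_i,L_I)^2.
\]
Since $u-\sum_{i\in I}x_i\in L_I$, the triangle inequality for the seminorm
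$\dist(\cdot,L_I)$ concludes the proof.
\end{proof}

\section{Simplex Inequalities for the Two Sine Functions}\label{sec:simplex}

Theorem~\ref{thm:main} is contained in the following two statements, the
first of which is stronger than required.

\begin{theorem}\label{thm:g}
If $S\in H^{d+1}$ and $u\in H\setminus\{0\}$, then
$g(S)\leq g(S_i)+g(S_j)$ for some $i\neq j$.
\end{theorem}

\begin{theorem}\label{thm:p}
If $S\in H^{d+1}$ and $u\in H\setminus\{0\}$, then
$p(S)\leq\sum_{i=1}^{d+1}p(S_i)$.
\end{theorem}

In both proofs we work in the setting of Subsection~\ref{subsec:normal}.

\subsection{The Proof of Theorem~\ref{thm:g}}
Number the vectors so that $h_1$ and $h_2$ are the two largest of the $h_i$.
Then $h_1+h_2>0$, since the subspaces $L_i$ intersect in $\{0\}$ and
$u\neq0$.

For $i\neq j$ we apply Lemma~\ref{lemma:key} with $I=\{i,j\}$ and multiply
both sides by the content of the vectors $v_k$, $k\notin\{i,j\}$. By
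equations~\eqref{eq:base} and~\eqref{eq:contents}, the result is
\[
M(S_i\setminus v_j)\leq h_i\,M(S\setminus v_j)+h_j\,M(S\setminus v_i)
=(h_i+h_j)\,m\leq(h_1+h_2)\,m.
\]
This bounds the $d$ facets of $S_i$ that contain $u$. The remaining facet is
$S\setminus v_i$, which has content $m$. As $g(S)^d=m^d/m^{d+1}=1/m$, we
obtain for $h_i>0$ that
\[
g(S_i)^d\geq\frac{(h_i\,m)^d}{m\cdot\big((h_1+h_2)\,m\big)^d}
=\left(\frac{h_i}{h_1+h_2}\right)^d g(S)^d.
\]
Thus $g(S_i)\geq g(S)\cdot h_i/(h_1+h_2)$, and this also holds when $h_i=0$.
Adding the cases $i=1$ and $i=2$ gives $g(S_1)+g(S_2)\geq g(S)$. \qed

\subsection{The Proof of Theorem~\ref{thm:p}}
Equation~\eqref{eq:contents} shows that
$p(S_i)=p(S)\cdot h_i\|v_i\|/\|u\|$. Since $\|v_i\|\geq\dist(v_i,L_I)$,
Lemma~\ref{lemma:key} yields, for every nonempty $I$,
\begin{equation}\label{eq:polar}
\sum_{i\in I}p(S_i)\geq p(S)\cdot\frac{\dist(u,L_I)}{\|u\|}\,.
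\end{equation}
For $I=\{1,\ldots,d+1\}$ we have $L_I=\{0\}$, and the right-hand side is
$p(S)$. \qed

\section{The Concentration Inequality for the Polar Sine}\label{sec:ahlfors}

In~\cite{LW}, Theorem~\ref{thm:ahlfors} is reduced to a covering argument by
an analysis of the intersection of two cones. Here the case $|I|=2$ of
equation~\eqref{eq:polar} takes the place of that analysis. The covering
argument is the standard one, as in~\cite[Appendix~A.3]{LW}.

\begin{definition}
A locally finite Borel measure $\mu$ on $H$ is $\gamma$-dimensional Ahlfors
regular with constant $C_\mu\geq1$ if
$C_\mu^{-1}r^\gamma\leq\mu(B(x,r))\leq C_\mu r^\gamma$ whenever
$x\in\supp(\mu)$ and $0<r\leq\diam(\supp(\mu))$.
\end{definition}

As is implicit in~\cite{LW}, the measure is understood to be carried by its
support. This is automatic when $H$ is separable.

\subsection{The Proof of Theorem~\ref{thm:ahlfors}}
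We translate $w$ to $0$ and assume that $S$ is linearly independent, for
otherwise $U_C(S,0)=H$. We set
\[
K=\binom{d+1}{2}\cdot3^{d-1}\cdot4^\gamma\cdot C_\mu^2
\quad\text{and}\quad C_0=(K/\epsilon)^{1/(\gamma+1-d)}\geq4.
\]
Let $C\geq C_0$ and $\delta=1/C$. If $u\in B(0,r)\setminus U_C(S,0)$, then
$p(S_i)+p(S_j)<\delta\,p(S)$ for some $i<j$. By equation~\eqref{eq:polar}, or
trivially if $u=0$, the vector $u$ then lies in the tube
\[
T_{ij}=\{x\in B(0,r):\ \dist(x,L_{ij})\leq\delta r\}.
\]

Choose a maximal subset of $L_{ij}\cap B(0,r)$ whose points are more than
$\delta r$ apart. Since $\dim(L_{ij})=d-1$, comparison of volumes in $L_{ij}$
shows that it has at most $(1+2/\delta)^{d-1}\leq(3/\delta)^{d-1}$ points.
The balls of radius $2\delta r$ about these points cover $T_{ij}$, because
the projection onto $L_{ij}$ maps $B(0,r)$ into itself. Each such ball either
misses $\supp(\mu)$ or lies in a ball of radius $4\delta r\leq r$ centered on
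$\supp(\mu)$. Hence
$\mu(T_{ij})\leq(3/\delta)^{d-1}\cdot C_\mu\cdot(4\delta r)^\gamma$. Summing
over $i<j$ and using $r^\gamma\leq C_\mu\,\mu(B(0,r))$, we conclude that
\[
\mu\big(B(0,r)\setminus U_C(S,0)\big)\leq
K\cdot\delta^{\gamma+1-d}\cdot\mu(B(0,r))\leq\epsilon\cdot\mu(B(0,r)).\qed
\]

\section{Concluding Remarks}\label{sec:final}

\subsection*{The number of terms}
Let $S$ be orthonormal and $u=v_1+\cdots+v_{d+1}$. Then $g(S)=p(S)=1$, while
$g(S_i)=1/\sqrt2$ and $p(S_i)=1/\sqrt{d+1}$ for all $i$. So one term does not
suffice in Theorem~\ref{thm:g}, and the analogue of that theorem for the polar
sine fails when $d\geq4$.

\subsection*{The choice of terms}
The two terms in Theorem~\ref{thm:g} correspond to the two subspaces $L_i$
farthest from $u$. For $d\geq2$ they cannot be fixed in advance, since for
$u=v_k$ only $g(S_k)$ can be nonzero. In particular, Theorem~\ref{thm:g} is
not a relaxed simplex inequality in the sense of~\cite{LW}, where the terms
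are prescribed.

\end{document}
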